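\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\nabla\times}
\newcommand{\br}{\bar\rho}
\newcommand{\Dj}{\dot\Delta_j}
\newcommand{\cE}{\mathcal{E}_0^{\eps}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tL}{\widetilde L}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title[The compressible Euler-Maxwell system]{A short proof of the uniform well-posedness and the relaxation limit for the compressible Euler-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

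\begin{abstract}
We consider the damped compressible Euler-Maxwell system in $\R^3$ with relaxation time $\eps$. Crin-Barat, Peng, Shou and Xu proved that it is globally well-posed in critical Besov spaces, uniformly in $\eps$, and that its solutions converge to those of the drift-diffusion model at the rate $O(\eps)$, for all times and for ill-prepared data. We give a short proof of both results, with the same hypotheses and the same norms.

The proof needs no partition into frequency regimes and no hypocoercive Lyapunov functional. The uniform bounds come from one plain energy estimate, applied to the solution and to its derivatives $\eps\nabla$ and $\eps^2\partial_t$. A second energy estimate, for the Maxwell equations, constructs the limit solution and controls the density and field errors at once.
\end{abstract}

\maketitle

\section{Introduction}

The Euler-Maxwell system describes a gas of electrons that moves in its own electromagnetic field, over a background of ions of constant density $\br>0$. Collisions produce a friction with relaxation time $\eps\in(0,1]$. In the diffusive scaling, the density $\rho$, the velocity $u$ and the fields $E,B$ satisfy, on $\R_+\times\R^3$,
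\begin{equation}\label{EM}
\left\{
\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\eps^2(\partial_tu+u\cdot\nabla u)+\nabla h(\rho)+E+u+\eps u\times B=0,\\
&\eps\partial_tE-\curl B=\eps\rho u,\\
&\eps\partial_tB+\curl E=0,\\
&\dive E=\br-\rho,\qquad \dive B=0.
\end{aligned}
\right.
\end{equation}
Here $h(\rho)=\int_{\br}^{\rho}P'(s)s^{-1}\,ds$ is the enthalpy of a smooth pressure law with $\kappa:=P'(\br)>0$. We do not display the dependence of the unknowns on $\eps$. The data
\begin{equation}\label{data}
(\rho,u,E,B)|_{t=0}=(\rho_0,\eps^{-1}u_0,E_0,B_0),\qquad \dive E_0=\br-\rho_0,\quad \dive B_0=0,
\end{equation}
are such that $(\rho_0,u_0,E_0,B_0)$ is close to a constant state $(\br,0,0,\bar B)$, with $\bar B\in\R^3$ arbitrary. They are ill-prepared, since the initial velocity may be of size $1/\eps$.

Setting $\eps=0$ in \eqref{EM} leads to $B^*=\bar B$, to Darcy's law $u^*=-\nabla h(\rho^*)-E^*$, and to the drift-diffusion model
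\begin{equation}\label{DD}
\partial_t\rho^*-\dive\big(\nabla P(\rho^*)+\rho^*E^*\big)=0,\qquad E^*=\nabla(-\Delta)^{-1}(\rho^*-\br),\qquad \rho^*|_{t=0}=\rho_0^*.
\end{equation}
Crin-Barat, Peng, Shou and Xu \cite{CPSX} justified this limit globally in time at critical regularity. The purpose of this paper is to prove their two main theorems more simply.

\subsection{Existing literature}

Global smooth solutions of \eqref{EM} near a constant state were constructed in Sobolev spaces by Peng, Wang and Gu \cite{PWG}, Duan \cite{Duan} and Ueda, Wang and Kawashima \cite{UWK}, and in the inhomogeneous critical Besov space by Xu \cite{Xu}. Wasiolek \cite{Was} proved Sobolev bounds that are uniform in $\eps$ and passed to the limit by compactness. Rates of convergence were obtained on bounded time intervals by Hajjej and Peng \cite{HP}, and for all times on the torus by Li, Peng and Zhao \cite{LPZ} and Jin, Li and Zhao \cite{JLZ}. The last two works use the stream function method of Junca and Rascle \cite{JR}.

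The proof in \cite{CPSX} follows the hypocoercive method of Beauchard and Zuazua \cite{BZ} and Crin-Barat and Danchin \cite{CD}. It cuts the frequencies at $1$ and $1/\eps$. In each of the three regimes it builds a Lyapunov functional with three cross terms and estimates the nonlinear terms anew. The error analysis then combines a parabolic estimate for the density with a fourth Lyapunov functional for the fields. Later, Crin-Barat, Peng and Shou \cite{CPS} obtained the rate $O(\eps)$ in $\R^3$ without frequency decomposition. Their data are small in $H^m$, $m\geq3$, and their uniform bounds are taken from \cite{Was}, so their result does not contain that of \cite{CPSX}. We know of no other proof at critical regularity. For recent large-data results on the related Euler-Poisson system, see \cite{CJ,PSX}.

\subsection{A first look at the method}

Put $a=\rho-\br$, $H=B-\bar B$ and $W=(a,\eps u,E,H)$. The three-regime energy norm of \cite{CPSX} is equivalent to the norm of $(W,\eps\nabla W)$ in the fixed algebra $Y=\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$. Our starting point is that, even for ill-prepared data, this norm also controls $\eps^2\partial_tW$ in $Y$ at $t=0$.

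We therefore apply the usual symmetric energy estimate to $W$, $\eps\nabla W$ and $\eps^2\partial_tW$. The friction then bounds $u$, $\eps\nabla u$ and $\eps^2\partial_tu$ in $L^2$ in time. By the momentum equation, the force $\nabla h(\rho)+E$ obeys the same bound, and by Gauss's law this force controls each of $a$, $\nabla a$ and $E$. These bounds close the nonlinear estimate, without any cross term. The dissipation of $H$ plays no part in this argument and is recovered afterwards.

Estimating time derivatives in order to control the density is an old idea. It was used in Sobolev spaces by Sideris, Thomases and Wang \cite{STW} for the damped Euler equations, and by Peng \cite{Peng} and in \cite{JLZ} for \eqref{EM}. Also, $-\eps^2\partial_tu$ agrees up to quadratic terms with the damped mode, or effective velocity, of \cite{CD,CPSX}. What we add is that a single time derivative with the weight $\eps^2$ gives the critical $\eps$-dependent estimates in all three regimes simultaneously.

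\section{Preliminaries and main results}

\subsection{Notations}

Constants, including those implicit in $\lesssim$ and $\sim$, depend only on $\br$, $\bar B$ and $P$, unless we say otherwise. The norm of a list is the sum of the norms, $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R^3)$, and $H^\infty=\bigcap_mH^m(\R^3)$.

Let $f_j=\Dj f$, $j\in\mathbb Z$, be the homogeneous Littlewood-Paley blocks \cite[Chapter 2]{BCD}. The space $\dot B^s=\dot B^s_{2,1}$ has the norm $\sum_j2^{js}\|f_j\|_{L^2}$. For $0\le T\leq\infty$ we abbreviate the Chemin-Lerner norms by
\[
\|f\|_{q,s}:=\|f\|_{\tL^q_T(\dot B^s)}=\sum_j2^{js}\|f_j\|_{L^q(0,T;L^2)},\qquad \|f\|_q:=\|f\|_{q,\frac12}+\|f\|_{q,\frac32}.
\]
Thus the index $q$ always refers to time, and $\|\cdot\|_q$ is the norm of $\tL^q_T(Y)$, where $Y:=\dot B^{\frac12}\cap\dot B^{\frac32}$ has the weights $\omega_j:=2^{j/2}+2^{3j/2}$. The hybrid space $\dot B^{s_1,s_2}$ has the weights $2^{js_1}$ for $j\leq0$ and $2^{js_2}$ for $j>0$.

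We fix $\delta\in(0,\br)$ such that $P'>0$ on $I:=[\br-\delta,\br+\delta]$. Since $\dot B^{\frac32}\hookrightarrow L^\infty$, we can also fix $\eta_0\in(0,1]$ such that $\|f\|_{\dot B^{3/2}}\leq\eta_0$ implies $\|f\|_{L^\infty}\leq\delta/2$.

\subsection{Main results}

In this subsection $T=\infty$. The energy, the dissipation and the size of the data are
\begin{gather*}
\mathcal E:=\|(W,\eps\nabla W)\|_\infty,\qquad
\mathcal D:=\|(a,\nabla a,u,\eps\nabla u,E)\|_2+\|H\|_{2,\frac32},\\
\cE:=\|(W_0,\eps\nabla W_0)\|_Y,\qquad W_0:=(\rho_0-\br,u_0,E_0,B_0-\bar B).
\end{gather*}
In \cite{CPSX} these quantities are defined by the weights in the three middle columns of Table \ref{tab}, where $2^{J_\eps}\sim1/\eps$. The last column shows that the two definitions are equivalent, uniformly in $\eps$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
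 & $j\leq0$ & $-1\leq j\leq J_\eps$ & $j\geq J_\eps-1$ & equivalent weight\\ \hline
$W_0$, and $W$ in $L^\infty_t$ & $2^{j/2}$ & $2^{3j/2}$ & $\eps2^{5j/2}$ & $\omega_j(1+\eps2^j)$\\ \hline
$a$ in $L^2_t$ & $2^{j/2}$ & $2^{5j/2}$ & $2^{5j/2}$ & $\omega_j(1+2^j)$\\ \hline
$u$ in $L^2_t$ & $2^{j/2}$ & $2^{3j/2}$ & $\eps2^{5j/2}$ & $\omega_j(1+\eps2^j)$\\ \hline
$E$ in $L^2_t$ & $2^{j/2}$ & $2^{3j/2}$ & $2^{3j/2}$ & $\omega_j$\\ \hline
$H$ in $L^2_t$ & $2^{3j/2}$ & $2^{3j/2}$ & $2^{3j/2}$ & $2^{3j/2}$\\ \hline
\end{tabular}
\medskip
\caption{The weight of the $j$-th block in the norms of \cite{CPSX}.}\label{tab}
\end{table}

The first result is \cite[Theorem 2.1]{CPSX}.

\begin{theorem}\label{thm1}
There are $\alpha_0,C>0$, independent of $\eps\in(0,1]$, with the following property. If $\cE\leq\alpha_0$, then \eqref{EM}-\eqref{data} has a unique global classical solution with $W\in\mathcal C(\R_+;\dot B^{\frac12,\frac52})$, and
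\begin{equation}\label{unif}
\mathcal E+\mathcal D\leq C\cE.
\end{equation}
\end{theorem}

For the second result, define the effective velocity and the initial layers by
\[
z:=u+\nabla h(\rho)+E+\eps u\times\bar B,\qquad z_L:=\ee^{-t/\eps^2}z|_{t=0},\qquad u_L:=\ee^{-t/\eps^2}\eps^{-1}u_0.
\]

\begin{theorem}\label{thm2}
Let $\alpha_0,\alpha_1>0$ be small enough, independently of $\eps\in(0,1]$. The solution of Theorem \ref{thm1} satisfies
\begin{equation}\label{zest}
\|z-z_L\|_{\tL^2(\dot B^{\frac12})}\leq C\eps\cE.
\end{equation}
Suppose also that $\|\rho_0^*-\br\|_{Y}\leq\alpha_1$, and let $\rho^*$ be the solution of \eqref{DD} constructed in Theorem \ref{thmDD}. If
\[
d_0:=\|(\rho_0-\rho_0^*,E_0-E_0^*,B_0-\bar B)\|_{\dot B^{\frac12}}<\infty,\qquad E_0^*:=\nabla(-\Delta)^{-1}(\rho_0^*-\br),
\]
then
\begin{equation}\label{error}
\begin{aligned}
&\|\rho-\rho^*\|_{\tL^\infty(\dot B^{\frac12})\cap\tL^2(\dot B^{\frac12,\frac32})}+\|u-u^*-u_L\|_{\tL^2(\dot B^{\frac12})}\\
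&\qquad+\|E-E^*\|_{\tL^\infty(\dot B^{\frac12})\cap\tL^2(\dot B^{\frac12})}+\|B-\bar B\|_{\tL^\infty(\dot B^{\frac12})\cap\tL^2(\dot B^{\frac32,\frac12})}\leq C(d_0+\eps\cE).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
The case $d_0\leq\eps$ is \cite[Theorem 2.2]{CPSX}. The only results that we quote are textbook properties of Besov spaces and the local existence of $H^\infty$ solutions to symmetric hyperbolic systems. In particular, we include the existence proof for \eqref{DD}, which is omitted in \cite{CPSX}.
\end{remark}

\subsection{Strategy for the error estimates}

Since $\rho=\br-\dive E$, the Darcy current $-\nabla P(\rho)-\rho E$ is a function of $E$ alone. Up to an initial layer and a term of size $\eps$, the fields therefore solve a closed, dissipative Maxwell system. The model \eqref{DD} is the gradient part of that system. Hence one linear estimate and one Lipschitz bound serve both to solve \eqref{DD} and to compare the two solutions, and the density needs no separate treatment.

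In this argument $E$ acts as a stream function in the sense of \cite{JR,LPZ,CPS}. The damped equation for the defect in Darcy's law, and the first-order magnetic corrector, are ideas of \cite{CPSX}. We write the corrector with the Maxwell stress tensor, so that it is bounded by a single product estimate.

\subsection{Outline of the paper}

Theorem \ref{thm1} is proved in Section \ref{sec3} and Theorem \ref{thm2} in Section \ref{sec4}. Appendix \ref{app} collects the standard tools. We use the product and composition rules \eqref{prod}-\eqref{mult} throughout, often without mention.

\section{Global well-posedness for the Euler-Maxwell system}\label{sec3}

We symmetrize the system in the classical way. For $\rho\in I$, let
\[
\sigma:=\sqrt{P'(\rho)},\qquad r:=\int_{\br}^{\rho}\frac{\sqrt{P'(s)}}{s}\,ds,\qquad\text{so that}\quad\nabla h(\rho)=\sigma\nabla r.
\]
Given $\sigma$ and a vector field $v$, define a linear operator on $V=(p,w,e,b)$ by
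\[
L_vV:=\begin{pmatrix}
\partial_tp+v\cdot\nabla p+\sigma\dive w\\
\eps^2(\partial_tw+v\cdot\nabla w)+\sigma\nabla p+e+w+\eps w\times\bar B\\
\partial_te-\eps^{-1}\curl b-\br w\\
\partial_tb+\eps^{-1}\curl e
\end{pmatrix}.
\]
In terms of $U:=(r,u,E,H)$, the evolution equations in \eqref{EM} become
\begin{equation}\label{sym}
L_uU=(0,\,-\eps u\times H,\,au,\,0).
\end{equation}
The quantities $r/a$ and $dr/d\rho$, their inverses, and $d\sigma/d\rho$ are smooth functions of $\rho$. If $\|a\|_{\infty,\frac32}\leq\eta_0$, then \eqref{mult} gives, for every space or time derivative $\partial$,
\begin{equation}\label{equiv}
\|r\|_q\sim\|a\|_q,\qquad \|\partial r\|_q\sim\|\partial a\|_q,\qquad\|\partial\sigma\|_q\lesssim\|\partial a\|_q.
\end{equation}

\subsection{Energy estimate for the linearized system}

\begin{lemma}\label{lemE}
Let $V$, $v$ and $\sigma-\sqrt\kappa$ belong to $\mathcal C^1([0,T];H^\infty)$, and let $L_vV=(f^1,f^2,f^3,0)$. Then $[V]:=\|(p,\eps w,e,b)\|_\infty+\|w\|_2$ satisfies
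\[
[V]\lesssim\|(p,\eps w,e,b)(0)\|_Y+\|(f^1,f^3)\|_1+\|f^2\|_2+\|(\eps\nabla v,\nabla\sigma)\|_2\,[V]+\|\nabla v\|_2\|p\|_2.
\]
\end{lemma}

\begin{proof}
Apply $\Dj$ and take the inner product with $(p_j,w_j,e_j/\br,b_j/\br)$. The curl terms cancel, as do the two terms $\langle e_j,w_j\rangle$, and $w_j\times\bar B$ is orthogonal to $w_j$. After integration by parts,
\[
\frac12\frac{d}{dt}\int\Big(p_j^2+\eps^2|w_j|^2+\frac{|e_j|^2+|b_j|^2}{\br}\Big)dx+\|w_j\|_{L^2}^2
=\langle f^1_j+R^1_j,p_j\rangle+\langle f^2_j+R^2_j,w_j\rangle+\frac1{\br}\langle f^3_j,e_j\rangle,
\]
where
\begin{align*}
R_j^1&=[v\cdot\nabla,\Dj]p+\tfrac12p_j\dive v+[\sigma,\Dj]\dive w+w_j\cdot\nabla\sigma,\\
R_j^2&=\eps^2\big([v\cdot\nabla,\Dj]w+\tfrac12w_j\dive v\big)+[\sigma,\Dj]\nabla p.
\end{align*}
By Lemma \ref{lemcom} and the bound $\|f\|_{L^2_T(L^\infty)}\lesssim\|f\|_2$,
\begin{align*}
\sum_j\omega_j\|R^1_j\|_{L^1_T(L^2)}&\lesssim\|\nabla v\|_2\|p\|_2+\|\nabla\sigma\|_2\|w\|_2,\\
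\sum_j\omega_j\|R^2_j\|_{L^2_T(L^2)}&\lesssim\|\eps\nabla v\|_2\|\eps w\|_\infty+\|\nabla\sigma\|_2\|p\|_\infty.
\end{align*}
Now apply Lemma \ref{lemode} to the identity, multiply by $\omega_j$ and sum over $j$.
\end{proof}

\subsection{Uniform a priori estimates and global well-posedness}

Let $D$ denote any of the four operators
\[
\eps\partial_{x_1},\qquad\eps\partial_{x_2},\qquad\eps\partial_{x_3},\qquad\eps^2\partial_t.
\]
With a sum over these four choices understood, we set
\[
\X=\X(T):=\|(W,DW)\|_\infty+\|(u,Du)\|_2+\|(a,\nabla a,E)\|_2.
\]
The equations give
\[
\eps^2\partial_tW(0)=\begin{pmatrix}
-\eps\dive(\rho_0u_0)\\
-u_0-\eps\big(u_0\cdot\nabla u_0+\nabla h(\rho_0)+E_0+u_0\times B_0\big)\\
\eps\curl B_0+\eps\rho_0u_0\\
-\eps\curl E_0
\end{pmatrix}.
\]
Every derivative on the right carries a factor $\eps$, and $Y$ is an algebra. Therefore
\begin{equation}\label{X0}
\X(0)=\|(W,DW)(0)\|_Y\lesssim\cE\qquad\text{if }\cE\leq\eta_0.
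\end{equation}

\begin{proposition}\label{propX}
If a solution of \eqref{EM} satisfies $W\in\mathcal C^2([0,T];H^\infty)$ and $\X(T)\leq\eta_0$, then
\[
\X(T)\lesssim\X(0)+\X(T)^2.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The solution.} We move the transport terms in \eqref{sym} to the right:
\[
L_0U=(-u\cdot\nabla r,\ -\eps^2u\cdot\nabla u-\eps u\times H,\ au,\ 0).
\]
By \eqref{equiv} and the product rule,
\begin{equation}\label{quad}
\begin{aligned}
\|(u\cdot\nabla r,au)\|_1&\lesssim\|u\|_2\|(\nabla a,a)\|_2\lesssim\X^2,\\
\|(\eps^2u\cdot\nabla u,\eps u\times H)\|_2&\lesssim\|(\eps u,H)\|_\infty\|(\eps\nabla u,u)\|_2\lesssim\X^2.
\end{aligned}
\end{equation}
Lemma \ref{lemE} with $v=0$ yields $[U]\lesssim\X(0)+\X^2$.

\smallskip
\emph{Step 2: Its derivatives.} The continuity equation gives
\begin{equation}\label{at}
\|\eps\partial_ta\|_2\lesssim\|\eps u\|_\infty\|\nabla a\|_2+\|\eps\nabla u\|_2.
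\end{equation}
Thus $\|Da\|_2\lesssim\eps\X$ for all four choices of $D$. This factor $\eps$ compensates for the bound $\|\nabla u\|_2\lesssim\X/\eps$:
\begin{equation}\label{gain}
\|Da\|_2\|\nabla u\|_2\lesssim\X^2.
\end{equation}
Differentiating \eqref{sym}, we find $L_u(DU)=(f^1,f^2,f^3,0)$ with
\begin{align*}
f^1&=-Du\cdot\nabla r-D\sigma\,\dive u,\qquad\qquad f^3=a\,Du+u\,Da,\\
f^2&=-\eps^2Du\cdot\nabla u-D\sigma\,\nabla r-\eps Du\times H-\eps u\times DH.
\end{align*}
By \eqref{equiv} and \eqref{gain},
\begin{align*}
\|(f^1,f^3)\|_1+\|\nabla u\|_2\|Dr\|_2&\lesssim\|Du\|_2\|(\nabla a,a)\|_2+\|Da\|_2\|(\nabla u,u)\|_2\lesssim\X^2,\\
\|f^2\|_2&\lesssim\|(\eps Du,Da,H,DH)\|_\infty\|(\eps\nabla u,\nabla a,Du,u)\|_2\lesssim\X^2.
\end{align*}
Lemma \ref{lemE} with $v=u$ yields $[DU]\lesssim\X(0)+\X^2$. Together with Step 1 and \eqref{equiv}, this proves
\begin{equation}\label{step12}
\|(W,DW)\|_\infty+\|(u,Du)\|_2\lesssim\X(0)+\X^2.
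\end{equation}

\smallskip
\emph{Step 3: The force.} Let $\gamma:=h'(\br)>0$. The momentum equation reads
\[
\gamma\nabla a+E=-\big(u+\eps^2\partial_tu+\eps u\times\bar B\big)-\big(\eps^2u\cdot\nabla u+\eps u\times H+(h'(\rho)-\gamma)\nabla a\big).
\]
In the norm $\|\cdot\|_2$, the first bracket is controlled by \eqref{step12}. The second is $O(\X^2)$, by \eqref{quad} and because $\|(h'(\rho)-\gamma)\nabla a\|_2\lesssim\|a\|_\infty\|\nabla a\|_2$. On the other hand, $\dive E=-a$ implies
\begin{equation}\label{gauss}
\|\gamma\nabla a_j+E_j\|_{L^2}^2=\gamma^2\|\nabla a_j\|_{L^2}^2+2\gamma\|a_j\|_{L^2}^2+\|E_j\|_{L^2}^2.
\end{equation}
Hence $\|(a,\nabla a,E)\|_2\lesssim\|\gamma\nabla a+E\|_2\lesssim\X(0)+\X^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For fixed $\eps$, \eqref{sym} is a symmetric hyperbolic system of the form \eqref{SH} for $Z=(r,\eps u,E,H)$.

\smallskip
\emph{Step 1: Smooth data.} The data $W_0^k:=\sum_{|j|\leq k}\Dj W_0$ lie in $H^\infty$ and converge uniformly to $W_0$. They satisfy the linear constraints in \eqref{data}, and their size is at most $\cE$. Lemma \ref{lemloc} gives smooth solutions $W^k$ on maximal intervals $[0,T_k)$. The constraints persist, because $\partial_t(\dive E+\rho)=\partial_t\dive B=0$.

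The corresponding functional $\X^k$ is finite and continuous on $[0,T_k)$, by dominated convergence in $j$. If $\alpha_0$ is small, then \eqref{X0}, Proposition \ref{propX} and the usual continuity argument give $\X^k\leq C\cE\le\eta_0$ on $[0,T_k)$. So $|a^k|\leq\delta/2$, and $W^k$ and $\nabla W^k$ are bounded. By Lemma \ref{lemloc}, $T_k=\infty$.

\smallskip
\emph{Step 2: Passage to the limit.} For fixed $\eps$, the bound on $\X^k$ shows that the $W^k$ are uniformly bounded and uniformly Lipschitz on $\R_+\times\R^3$, and bounded in $L^\infty(\R_+;L^3)$. A subsequence converges locally uniformly to some $W\in L^\infty(\R_+;L^3)$, with weak-$*$ convergence of the derivatives. The limit is a Lipschitz solution of \eqref{EM}-\eqref{data}. Each block $W^k_j$ converges pointwise to $W_j$, so Fatou's lemma gives, with $T=\infty$,
\begin{equation}\label{almost}
\mathcal E+\|(a,\nabla a,u,\eps\nabla u,E)\|_2\lesssim\cE.
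\end{equation}
In the same way, the bound on $\eps^2\partial_tW^k$ makes each $W_j:\R_+\to L^2$ Lipschitz. Since $\mathcal E<\infty$, the series $\sum_jW_j$ converges in $\dot B^{\frac12,\frac52}$ uniformly in time. Thus $W\in\mathcal C(\R_+;\dot B^{\frac12,\frac52})$. In particular $\nabla W$ is continuous, and by the equations so is $\partial_tW$.

\smallskip
\emph{Step 3: Dissipation of the magnetic field.} The Maxwell equations give the classical identity (compare \cite{Duan,UWK,CPSX})
\[
\|\curl H_j\|_{L^2}^2=\eps\frac{d}{dt}\langle\curl E_j,H_j\rangle+\|\curl E_j\|_{L^2}^2-\eps\langle(\rho u)_j,\curl H_j\rangle.
\]
As $\dive H=0$, the left side is comparable to $2^{2j}\|H_j\|_{L^2}^2$. We integrate in time and use Young's inequality on the last term. For any field $e$ with $\curl e=\curl E$, we obtain
\begin{equation}\label{Hest}
2^j\|H_j\|_{L^2_T(L^2)}\lesssim2^{j/2}\|(e_j,H_j)\|_{L^\infty_T(L^2)}+2^j\|e_j\|_{L^2_T(L^2)}+\eps\|(\rho u)_j\|_{L^2_T(L^2)}.
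\end{equation}
Take $e=E$, multiply by $2^{j/2}$ and sum. Since $2^j\leq\omega_j$, this gives
\[
\|H\|_{2,\frac32}\lesssim\|(E,H)\|_\infty+\|(E,u)\|_2\lesssim\cE,
\]
which with \eqref{almost} proves \eqref{unif}.

\smallskip
\emph{Step 4: Uniqueness.} Suppose that a second solution in $\mathcal C(\R_+;\dot B^{\frac12,\frac52})$ agrees with ours up to a time $t_0\geq0$. On some interval $[t_0,t_0+\tau]$, both densities lie in $I$ and both solutions $Z,Z'$ are bounded with bounded gradients. Their difference $\zeta$ then satisfies $|\partial_t\zeta+\sum_iA_i(Z)\partial_{x_i}\zeta|\leq K|\zeta|$, with $K$ depending on $\eps$ and on the solutions. Since the $A_i$ are symmetric,
\[
\frac{d}{dt}\int\ee^{-|x|}|\zeta|^2\,dx\leq K'\int\ee^{-|x|}|\zeta|^2\,dx,
\]
so $\zeta=0$ on $[t_0,t_0+\tau]$. By continuity, the solutions agree for all times.
\end{proof}

\section{Strong relaxation limit for the compressible Euler-Maxwell system}\label{sec4}

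From now on $T=\infty$. For any vector field $E$, put $a=-\dive E$ and $\rho=\br+a$. Then
\begin{equation}\label{MN}
\nabla P(\rho)+\rho E=ME+N(E),\qquad M:=\br-\kappa\nabla\dive,\qquad N(E):=(P'(\rho)-\kappa)\nabla a+aE.
\end{equation}
We measure electric fields in the norms
\[
|e|_s:=\|(e,\dive e)\|_{\infty,s}+\|(e,\dive e,\nabla\dive e)\|_{2,s},\qquad s\in\{\tfrac12,\tfrac32\}.
\]

\begin{lemma}\label{lemM}
Let $s\in\{\frac12,\frac32\}$. Suppose that the blocks of $(e,b)$ are continuous in time with values in $L^2$, and that
\[
\partial_te-\eps^{-1}\curl b+Me=f+g^1,\qquad\partial_tb+\eps^{-1}\curl e=g^2.
\]
Then
\begin{equation}\label{lin}
|e|_s+\|b\|_{\infty,s}\lesssim\|(e,\dive e,b)(0)\|_{\dot B^s}+\|f\|_{2,s}+\|(g^1,\dive g^1,g^2)\|_{1,s}.
\end{equation}
Moreover, any two fields with $|E|_{\frac32},|\tilde E|_{\frac32}\leq\eta_0$ satisfy
\begin{equation}\label{lip}
\|N(E)-N(\tilde E)\|_{2,s}\lesssim\big(|E|_{\frac32}+|\tilde E|_{\frac32}\big)|E-\tilde E|_s.
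\end{equation}
\end{lemma}

\begin{proof}
Apply $\Dj$ and take the inner product with $(Me_j,\br b_j)$. The singular terms cancel, because $M$ is symmetric and $M\curl b_j=\br\,\curl b_j$. We get
\begin{multline*}
\frac12\frac{d}{dt}\int\big(\br|e_j|^2+\kappa|\dive e_j|^2+\br|b_j|^2\big)dx+\|Me_j\|_{L^2}^2\\
=\langle f_j,Me_j\rangle+\br\langle g^1_j,e_j\rangle+\kappa\langle\dive g^1_j,\dive e_j\rangle+\br\langle g^2_j,b_j\rangle.
\end{multline*}
As in \eqref{gauss}, $\|Me_j\|_{L^2}^2=\br^2\|e_j\|_{L^2}^2+2\br\kappa\|\dive e_j\|_{L^2}^2+\kappa^2\|\nabla\dive e_j\|_{L^2}^2$. Lemma \ref{lemode} and summation over $j$ give \eqref{lin}.

For \eqref{lip}, write
\[
N(E)-N(\tilde E)=\big\{(P'(\rho)-\kappa)\nabla(a-\tilde a)+a(E-\tilde E)\big\}+\big\{(P'(\rho)-P'(\tilde\rho))\nabla\tilde a+(a-\tilde a)\tilde E\big\}.
\]
Up to constants, the first group is bounded by $\|a\|_{\infty,\frac32}\|(\nabla(a-\tilde a),E-\tilde E)\|_{2,s}$, and the second by $\|a-\tilde a\|_{\infty,s}\|(\nabla\tilde a,\tilde E)\|_{2,\frac32}$.
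\end{proof}

Let $\mathbb Q:=-\nabla(-\Delta)^{-1}\dive$ be the projector onto gradients. Applying $\nabla(-\Delta)^{-1}$ in one direction and $-\dive$ in the other, we see that \eqref{DD} is equivalent to the following problem for a gradient field:
\begin{equation}\label{DDE}
\partial_tE^*+ME^*=-\mathbb QN(E^*),\qquad E^*(0)=E_0^*.
\end{equation}

\begin{theorem}\label{thmDD}
If $\alpha_1$ is small and $\|\rho_0^*-\br\|_Y\leq\alpha_1$, then \eqref{DD} has a unique solution such that $\rho^*-\br\in\mathcal C(\R_+;Y)$ and
\begin{equation}\label{DDest}
\|\rho^*-\br\|_{\tL^\infty(\dot B^{\frac12,\frac32})\cap\tL^2(\dot B^{\frac12,\frac52})}\sim|E^*|_{\frac32}\leq C\|\rho_0^*-\br\|_Y.
\end{equation}
If in addition $E_0^*\in\dot B^{\frac12}$, then $|E^*|_{\frac12}+\|\partial_tE^*\|_{2,\frac12}\lesssim\|(E_0^*,\rho_0^*-\br)\|_{\dot B^{\frac12}}$.
\end{theorem}

\begin{proof}
A gradient field satisfies $\|\dive e_j\|_{L^2}\sim2^j\|e_j\|_{L^2}$. This gives the equivalence in \eqref{DDest}, and also $\|(E_0^*,\dive E_0^*)\|_{\dot B^{3/2}}\sim\|\rho_0^*-\br\|_Y$.

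On gradients $M=\br-\kappa\Delta$. Given $E$, we may therefore define $\Psi(E)$ as the solution $e$ of the damped heat equation $\partial_te+Me=-\mathbb QN(E)$, $e(0)=E_0^*$. It is a gradient, so Lemma \ref{lemM} applies with $b=0$:
\begin{align*}
|\Psi(E)|_s&\lesssim\|(E_0^*,\dive E_0^*)\|_{\dot B^s}+|E|_{\frac32}|E|_s,\\
|\Psi(E)-\Psi(\tilde E)|_{\frac32}&\lesssim\big(|E|_{\frac32}+|\tilde E|_{\frac32}\big)|E-\tilde E|_{\frac32}.
\end{align*}
Consider the Banach space of gradient fields with $(E,\dive E)\in\mathcal C(\R_+;\dot B^{\frac32})$ and $|E|_{\frac32}<\infty$. For small $\alpha_1$, $\Psi$ is a contraction on a closed ball of small fixed radius in this space. This proves existence, uniqueness and \eqref{DDest}.

With $s=\frac12$, the first inequality bounds $|\Psi^n(0)|_{\frac12}$ uniformly in $n$, and hence bounds $|E^*|_{\frac12}$. The estimate of $\partial_tE^*$ follows from \eqref{DDE} and \eqref{lip}.
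\end{proof}

\subsection{Estimates of the effective velocity}

\begin{proposition}\label{propy}
For the solution of Theorem \ref{thm1}, the defect $y:=u-u_L+\nabla h(\rho)+E$ satisfies $\|y\|_{2,\frac12}\lesssim\eps\cE$, and \eqref{zest} holds.
\end{proposition}

\begin{proof}
Since $\eps^2\partial_tu_L=-u_L$, the second and third equations of \eqref{EM} give
\[
\eps^2\partial_ty+y=\eps F,\qquad F:=\nabla\big(h'(\rho)\,\eps\partial_ta\big)+\curl H+\eps\rho u-\eps u\cdot\nabla u-u\times B.
\]
By \eqref{unif} and \eqref{at},
\[
\|F\|_{2,\frac12}\lesssim\|(\eps\partial_ta,H)\|_{2,\frac32}+\big(1+\|(\eps u,H)\|_\infty\big)\|u\|_2\lesssim\cE.
\]
Also $y(0)=\nabla h(\rho_0)+E_0$ is $O(\cE)$ in $\dot B^{\frac12}$. The function $\ee^{-t/\eps^2}$ has norm $\eps/\sqrt2$ in $L^2(\R_+)$ and norm $\eps^2$ in $L^1(\R_+)$. So Duhamel's formula and Young's convolution inequality, applied to each block, yield
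\[
\|y\|_{2,\frac12}\leq\eps\|y(0)\|_{\dot B^{\frac12}}+\eps\|F\|_{2,\frac12}\lesssim\eps\cE.
\]
Finally, $z-z_L=y+\eps u\times\bar B-\ee^{-t/\eps^2}\big(y(0)+u_0\times\bar B\big)$, and each term is $O(\eps\cE)$ in the same norm.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

It remains to prove \eqref{error}. We have $\|(E_0^*,\rho_0^*-\br)\|_{\dot B^{1/2}}\leq\cE+d_0$, so Theorems \ref{thm1} and \ref{thmDD} give
\begin{equation}\label{known}
|E|_{\frac32}+|E^*|_{\frac32}\lesssim\alpha_0+\alpha_1,\qquad|E|_{\frac12}+|E^*|_{\frac12}+\|\partial_tE^*\|_{2,\frac12}\lesssim\cE+d_0.
\end{equation}

\smallskip
\emph{Step 1: The error system.} By \eqref{MN} and the definition of $y$, the third equation of \eqref{EM} reads
\begin{equation}\label{amp}
\partial_tE-\eps^{-1}\curl H+ME+N(E)=\rho y+\rho u_L.
\end{equation}
We put \eqref{DDE} in the same form. As $E^*$ is curl-free,
\[
N(E^*)=\nabla\big(P(\rho^*)-\kappa\rho^*+\tfrac12|E^*|^2\big)-\dive(E^*\otimes E^*).
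\]
Since $\mathrm{Id}-\mathbb Q=\curl(-\Delta)^{-1}\curl{}$ annihilates gradients, \eqref{DDE} becomes
\begin{equation}\label{amp*}
\partial_tE^*-\curl B^1+ME^*+N(E^*)=0,\qquad B^1:=-(-\Delta)^{-1}\curl\dive(E^*\otimes E^*).
\end{equation}
The corrector $B^1$ is a bounded Fourier multiplier applied to $E^*\otimes E^*$. By \eqref{prod} and \eqref{known},
\begin{equation}\label{B1}
\|B^1\|_{\infty,\frac12}+\|\partial_tB^1\|_{1,\frac12}\lesssim\|E^*\|_{\infty,\frac32}\|E^*\|_{\infty,\frac12}+\|E^*\|_{2,\frac32}\|\partial_tE^*\|_{2,\frac12}\lesssim\cE+d_0.
\end{equation}
Set $e:=E-E^*$ and $b:=H-\eps B^1$. Subtracting \eqref{amp*} from \eqref{amp}, and using $\curl e=\curl E$, we find
\[
\left\{
\begin{aligned}
&\partial_te-\eps^{-1}\curl b+Me=\big(\rho y-N(E)+N(E^*)\big)+\rho u_L,\\
&\partial_tb+\eps^{-1}\curl e=-\eps\partial_tB^1.
\end{aligned}
\right.
\]

\smallskip
\emph{Step 2: Convergence estimates.} We apply Lemma \ref{lemM} with $s=\frac12$, $g^1=\rho u_L$ and $g^2=-\eps\partial_tB^1$. The initial layer is small in $L^1$ in time:
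\[
\|(g^1,\dive g^1)\|_{1,\frac12}\lesssim\|\rho u_L\|_1\lesssim\|u_L\|_1=\eps\|u_0\|_Y.
\]
Together with Proposition \ref{propy}, \eqref{known} and \eqref{B1}, this gives
\[
|e|_{\frac12}+\|b\|_{\infty,\frac12}\lesssim d_0+\eps\cE+(\alpha_0+\alpha_1)|e|_{\frac12}.
\]
The last term is finite by \eqref{known}, and is absorbed if $\alpha_0+\alpha_1$ is small. Using \eqref{B1} once more, we obtain
\begin{equation}\label{main}
|e|_{\frac12}+\|H\|_{\infty,\frac12}\lesssim d_0+\eps\cE.
\end{equation}
Because $\rho-\rho^*=-\dive e$, this controls every term in \eqref{error} except the velocity and the $L^2$-in-time norm of $H$.

For the velocity, $u-u^*-u_L=y-\nabla\big(h(\rho)-h(\rho^*)\big)-e$, so that
\[
\|u-u^*-u_L\|_{2,\frac12}\lesssim\|y\|_{2,\frac12}+\|\dive e\|_{2,\frac32}+\|e\|_{2,\frac12}\lesssim d_0+\eps\cE.
\]
For $H$, we use \eqref{Hest} with the present $e$, multiply by $2^{j/2}(1+2^j)^{-1}$ and sum. The weight on the left is comparable to $\min(2^{3j/2},2^{j/2})$. Hence, by \eqref{main} and \eqref{unif},
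\[
\|H\|_{\tL^2(\dot B^{\frac32,\frac12})}\lesssim\|(e,H)\|_{\infty,\frac12}+\|e\|_{2,\frac12}+\eps\|\rho u\|_{2,\frac12}\lesssim d_0+\eps\cE.
\]
This proves \eqref{error}. \qed

\appendix

\section{Technical lemmas}\label{app}

All the statements below are standard. We have $\|\nabla f_j\|_{L^2}\sim2^j\|f_j\|_{L^2}$ and $\dot B^{\frac12}\hookrightarrow L^3$, and $\dot B^{\frac32}$ is a Banach space embedded in the bounded continuous functions \cite[Chapter 2]{BCD}. In the first two lemmas, $s\in\{\frac12,\frac32\}$ and $q,q_1,q_2\in[1,\infty]$ satisfy $1/q=1/q_1+1/q_2$.

\begin{lemma}[{\cite[Section 2.6]{BCD}}]
We have
\begin{equation}\label{prod}
\|fg\|_{q,s}\lesssim\|f\|_{q_1,\frac32}\|g\|_{q_2,s},\qquad\text{and hence}\qquad\|fg\|_q\lesssim\|f\|_{q_1}\|g\|_{q_2}.
\end{equation}
If $\Phi$ is smooth on $I$ and $\|\rho-\br\|_{\infty,\frac32}\leq\eta_0$, then, with a constant depending on $\Phi$,
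\begin{equation}\label{comp}
\|\Phi(\rho)-\Phi(\br)\|_{\infty,\frac32}\lesssim\|\rho-\br\|_{\infty,\frac32}.
\end{equation}
\end{lemma}

For two such densities $\rho$ and $\tilde\rho$, it follows that
\begin{equation}\label{mult}
\|\Phi(\rho)g\|_{q,s}\lesssim\|g\|_{q,s},\qquad\|\Phi(\rho)-\Phi(\tilde\rho)\|_{q,s}\lesssim\|\rho-\tilde\rho\|_{q,s}.
\end{equation}
The second bound comes from the first and the formula $\Phi(\rho)-\Phi(\tilde\rho)=(\rho-\tilde\rho)\int_0^1\Phi'(\theta\rho+(1-\theta)\tilde\rho)\,d\theta$.

The next lemma is a time-dependent form of \cite[Lemma 2.100]{BCD}. We recall its proof.

\begin{lemma}\label{lemcom}
For $f,g\in\mathcal C([0,T];H^\infty)$,
\[
\sum_j2^{js}\|[f,\Dj]\nabla g\|_{L^q_T(L^2)}\lesssim\|\nabla f\|_{q_1,\frac32}\|g\|_{q_2,s}.
\]
Neither side changes if a constant is added to $f$.
\end{lemma}

\begin{proof}
Write $g=\sum_lg_l$, and let $K_j$ be the convolution kernel of $\Dj$. For $l\geq j-4$, integrate by parts in
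\[
[f,\Dj]\nabla g_l(x)=\int K_j(x-x')\big(f(x)-f(x')\big)\nabla g_l(x')\,dx'.
\]
Since $K_j$ and $|x|\nabla K_j$ are bounded in $L^1$, the $L^2$ norm is at most $C\|\nabla f\|_{L^\infty}\|g_l\|_{L^2}$. For $l\leq j-5$, the commutator equals $-\sum_{|i-j|\leq2}\Dj(f_i\nabla g_l)$. By Bernstein's inequality, its $L^2$ norm is at most $C2^{-j+5l/2}\sum_{|i-j|\le2}\|\nabla f_i\|_{L^2}\|g_l\|_{L^2}$. Apply H\"older's inequality in time, multiply by $2^{js}$ and sum, using $s>0$ in the first range and $s<\frac52$ in the second.
\end{proof}

\begin{lemma}\label{lemode}
Let $\phi,\psi,f,g\geq0$, with $\phi^2$ locally absolutely continuous and $\psi$ locally square integrable. If $\frac12(\phi^2)'+\psi^2\leq f\phi+g\psi$ on $(0,T)$, then
\[
\|\phi\|_{L^\infty(0,T)}+\|\psi\|_{L^2(0,T)}\lesssim\phi(0)+\|f\|_{L^1(0,T)}+\|g\|_{L^2(0,T)}.
\]
\end{lemma}

\begin{proof}
We may assume $T<\infty$. By integration, the left side $m$ satisfies $m^2\lesssim\phi(0)^2+(\|f\|_{L^1}+\|g\|_{L^2})m$.
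\end{proof}

\begin{lemma}[{\cite{Kato}, \cite[Chapter 2]{Majda}, \cite[Chapter 10]{BS}}]\label{lemloc}
Let the symmetric matrices $A_i$ and the vector $S$ be smooth functions on an open set $\mathcal O\subset\R^n$ containing $0$, with $S(0)=0$. If $Z_0\in H^\infty$ takes its values in a compact subset of $\mathcal O$, then
\begin{equation}\label{SH}
\partial_tZ+\sum_{i=1}^3A_i(Z)\partial_{x_i}Z=S(Z),\qquad Z(0)=Z_0,
\end{equation}
has a maximal solution $Z\in\mathcal C^\infty([0,T^*);H^\infty)$. If $Z$ stays in a compact subset of $\mathcal O$ and $\nabla Z$ is bounded on $[0,T^*)\times\R^3$, then $T^*=\infty$.
\end{lemma}

\end{document}
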